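\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\TDD}{\mathsf{TDD}}

\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Hollow tetrahedra in TD-Delaunay complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
TD-Delaunay complexes are the variant of Delaunay triangulations in which empty balls are replaced by empty homothets of a regular simplex.
Those of $\RR^{d-1}$ have Dushnik-Miller dimension at most $d$.
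Gonçalves and Isenmann~\cite{GI} refuted a conjectured converse with a complex on eight vertices that has Dushnik-Miller dimension $4$ and is not a TD-Delaunay complex of $\RR^3$.
Their proof goes through a description of all the $4$-representations of this complex.
Here we give a short proof that needs no such description: the complex has three hollow tetrahedra, in a position that a single coordinate suffices to rule out.
\end{abstract}

\section{Introduction}

Dushnik and Miller~\cite{DM} defined the dimension of a poset as the least number of linear orders whose intersection is this poset.
A graph, or more generally a simplicial complex, receives a dimension by ordering its faces by inclusion.
Schnyder~\cite{Schnyder} proved that a graph has dimension at most $3$ exactly when it is planar.
One direction survives in higher dimensions: by results of Bayer \textit{et al.}~\cite{BPS} and of Ossona de Mendez~\cite{Ossona}, a complex of dimension at most $d$ in this sense embeds linearly in $\RR^{d-1}$.
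These results concern complexes built from $d$ linear orders on the vertices, a construction that goes back to Scarf~\cite{Scarf}.

TD-Delaunay graphs come from computational geometry.
Chew and Drysdale~\cite{CD} studied Voronoi diagrams for convex distance functions, and Chew~\cite{Chew} obtained good plane spanners from the distance function of an equilateral triangle.
Bonichon \textit{et al.}~\cite{BGHI} later showed that every plane triangulation is a TD-Delaunay graph.
This led Mary~\cite{Mary} to conjecture that every complex built from $d$ linear orders is a TD-Delaunay complex of $\RR^{d-1}$ (see also Evans \textit{et al.}~\cite{EFKU}).
Gonçalves and Isenmann~\cite{GI} found a counter-example $\Delta$ for $d=4$.

The difficulty is that a point set realizing $\Delta$ need not be sorted, along its coordinates, by the orders that define $\Delta$.
It is overcome in~\cite{GI} as follows.
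So-called standard representations are characterized by how their faces are glued, with the help of~\cite{Ossona}.
From this, all the $4$-representations of $\Delta$ are reconstructed.
Finally a multi-flow, that is, a certificate in the sense of Farkas' lemma, shows that none of them comes from a point set.

We prove the same theorem, for the same complex, without reconstructing any order.
Call a set of four vertices a \emph{hollow tetrahedron} if it is not a face although its four triples are.
We show that in a TD-Delaunay complex of $\RR^3$, if $abcd$, $acef$ and $bdef$ are hollow tetrahedra, then $e$ and $f$ cannot both be adjacent to all other vertices.
The complex $\Delta$ violates this rule.
Besides the complex itself, we owe to~\cite{GI} the idea of comparing the sum of two points with the sum of two others, which is what their multi-flow amounts to.
Our lemma on hollow tetrahedra is a variant of the familiar fact that the vertices of a face of size $d$ correspond bijectively to the $d$ orders~\cite{Scarf,BPS,Ossona}.
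No outside result is used in the proofs.

Sections~\ref{sec:DM} and~\ref{sec:TD} recall the definitions and two known elementary facts, whose proofs we include.
Section~\ref{sec:hollow} contains the new argument, and Section~\ref{sec:cex} applies it to $\Delta$.
Section~\ref{sec:system}, which is not needed for the counter-example, shortens the proof of the characterization of TD-Delaunay complexes by linear inequalities, also due to~\cite{GI}.

\section{Dushnik-Miller dimension of simplicial complexes}
\label{sec:DM}

An \emph{abstract simplicial complex} is a family of subsets of a finite set, called \emph{faces}, such that subsets of faces are faces.
Its \emph{vertices} and \emph{edges} are the faces of size one and two.
We often write $abc$ for $\{a,b,c\}$.

\begin{definition}
The \emph{Dushnik-Miller dimension} of a complex $\Delta$ is the least number of linear orders on the faces of $\Delta$ whose intersection is the inclusion order.
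\end{definition}

\begin{definition}
A \emph{$d$-representation} on a finite set $V$ is a list $R=(\le_1,\ldots,\le_d)$ of linear orders on $V$.
An element $x$ \emph{dominates} a set $F\subseteq V$ \emph{in $\le_i$} if $v\le_i x$ for all $v\in F$, and it \emph{dominates} $F$ if it does so in at least one order.
The sets dominated by every element of $V$ form a complex, denoted $\Sigma(R)$.
\end{definition}

In the next lemma the upper bound is due to Ossona de Mendez~\cite{Ossona}, and the lower bound is the standard example of Dushnik and Miller~\cite{DM}.

\begin{lemma}\label{lem:dim}
If $R$ is a $4$-representation and $\Sigma(R)$ has a face $T$ of size four, then $\Sigma(R)$ has Dushnik-Miller dimension $4$.
\end{lemma}
\begin{proof}
For distinct faces $F$ and $G$, put $F\prec_i G$ if the $\le_i$-largest element of their symmetric difference belongs to $G$.
This lexicographic order is linear and extends inclusion.
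If some $v\in F$ is not in $G$, then $G\prec_i F$ for any $i$ such that $v$ dominates $G$ in $\le_i$.
Hence the intersection of these four orders is inclusion.

Conversely, each $t\in T$ requires a linear extension $\prec$ with $T\setminus\{t\}\prec\{t\}$.
No extension serves two elements $s\neq t$, as we would get $T\setminus\{t\}\prec\{t\}\prec T\setminus\{s\}\prec\{s\}\prec T\setminus\{t\}$.
\end{proof}

\section{TD-Delaunay complexes}
\label{sec:TD}

We use the setting of~\cite{GI}.
For $d\ge 2$, let $H_d\simeq\RR^{d-1}$ be the hyperplane of $\RR^d$ with equation $x_1+\cdots+x_d=1$.
A \emph{positive regular simplex} is a set $S_c=\{u\in H_d : u_i\le c_i \text{ for all } i\}$, where $c_1+\cdots+c_d\ge 1$.
Its \emph{interior} is obtained by making the $d$ inequalities $u_i\le c_i$ strict.
A finite set $\PP\subset H_d$ is in \emph{general position} if distinct points of $\PP$ differ in every coordinate.

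\begin{definition}
Let $\PP\subset H_d$ be in general position.
The faces of its \emph{TD-Delaunay complex} $\TDD(\PP)$ are the sets $S_c\cap\PP$, where $S_c$ is a positive regular simplex with no point of $\PP$ in its interior.
A complex is a \emph{TD-Delaunay complex of $H_d$} if it is isomorphic to some $\TDD(\PP)$.
\end{definition}

We say that $v$ is \emph{above} $x$ in coordinate $i$ if $v_i>x_i$, and \emph{below} $x$ if $v_i<x_i$.
A point $x$ is \emph{inside} a set $F$ if, in every coordinate, some element of $F$ is above $x$.
Let $R(\PP)$ be the $d$-representation whose $i$-th order sorts $\PP$ by the $i$-th coordinate.
The following reformulation appears in~\cite{GI}.

\begin{lemma}\label{lem:face}
A set $F\subseteq\PP$ is a face of $\TDD(\PP)$ if and only if no point of $\PP$ is inside $F$.
In other words, $\TDD(\PP)=\Sigma(R(\PP))$.
\end{lemma}
\begin{proof}
We may assume $F\neq\emptyset$.
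A point inside $F$ lies in the interior of every $S_c$ containing $F$, so it prevents $F$ from being a face.
If there is no such point, set $c_i=\max_{v\in F}v_i$.
Then $S_c$ contains $F$, hence is positive, and has no point of $\PP$ in its interior.
Every point of $S_c\cap\PP$ therefore shares a coordinate with a point of $F$, and belongs to $F$ by general position.
\end{proof}

The conjecture asks whether every complex $\Sigma(R)$ arises in this way.

\begin{conjecture}[Mary~\cite{Mary}]\label{conj}
If $R$ is a $d$-representation, then $\Sigma(R)$ is a TD-Delaunay complex of $H_d$.
\end{conjecture}

\section{Hollow tetrahedra}
\label{sec:hollow}

In this section and the next one we work in $H_4$, and the letter $d$ names a vertex.
Let $\PP\subset H_4$ be in general position.
Recall that a hollow tetrahedron is a non-face of size four whose triples are all faces.
By Lemma~\ref{lem:face}, each hollow tetrahedron of $\TDD(\PP)$ has a point of $\PP$ inside it.

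\begin{lemma}\label{lem:hollow}
Let $x\in\PP$ be inside a hollow tetrahedron $T$ of $\TDD(\PP)$.
In each coordinate, one element of $T$ is above $x$ and the other three are below $x$.
Each element of $T$ is above $x$ in exactly one coordinate.
\end{lemma}
\begin{proof}
Let $t\in T$.
Since $T\setminus\{t\}$ is a face, there is a coordinate $i(t)$ in which none of its elements is above $x$.
Since $x$ is inside $T$, the point $t$ is above $x$ in this coordinate.
So $t\neq x$, and $t$ is the only element of $T$ above $x$ in coordinate $i(t)$.
The map $t\mapsto i(t)$ is thus injective, hence a bijection from $T$ to the four coordinates.
As $x\notin T$, general position excludes ties, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:three}
If $abcd$, $acef$ and $bdef$ are hollow tetrahedra of $\TDD(\PP)$, then $e$ and $f$ are not both adjacent to all other vertices.
\end{proposition}
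\begin{proof}
Take points $x$, $y$ and $z$ of $\PP$ inside $acef$, $bdef$ and $abcd$, respectively.
The vectors $x+y$ and $e+f$ both have coordinate sum $2$, so there is an $i$ such that
\[
x_i+y_i\le e_i+f_i .
\]
By symmetry between $e$ and $f$, assume $f_i<e_i$.
Lemma~\ref{lem:hollow} gives $f_i<x_i$ and $f_i<y_i$, and the displayed inequality then gives $x_i<e_i$ and $y_i<e_i$.
So in coordinate $i$, the one element of $acef$ above $x$ is $e$, and the one element of $bdef$ above $y$ is $e$ too.
Consequently
\[
a_i,\ b_i,\ c_i,\ d_i\ <\ e_i .
\]
Let $t$ be the element of $abcd$ above $z$ in coordinate $i$.
Then $z_i<t_i<e_i$, so $z\neq e$.
By Lemma~\ref{lem:hollow}, $t$ is below $z$ in the other three coordinates.
Hence $t$ is inside $\{e,z\}$, and $e$ is not adjacent to $z$.
\end{proof}

\section{A counter-example to Conjecture~\ref{conj}}
\label{sec:cex}

\begin{theorem}[Gonçalves and Isenmann~\cite{GI}]\label{thm:main}
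Let $R$ be the $4$-representation on $V=\{a,b,c,d,e,f,g,h\}$ whose orders, increasing from left to right, are
\[
\begin{array}{c|cccccccc}
\le_1 & b & c & d & e & g & f & h & a \\
\le_2 & a & c & d & e & h & f & g & b \\
\le_3 & a & b & d & f & g & e & h & c \\
\le_4 & a & b & c & f & h & e & g & d
\end{array}
\]
Then $\Delta=\Sigma(R)$ has Dushnik-Miller dimension $4$, and it is not a TD-Delaunay complex of $H_4\simeq\RR^3$.
\end{theorem}
\begin{proof}
Each of $a,b,c,d$ ends a row, and so dominates every set.
A set is therefore a face exactly when $e,f,g,h$ dominate it.
We read three facts from the table.

\begin{enumerate}
\item \emph{The sets $bcde$, $acde$, $abdf$ and $abcf$ are faces.}
Each consists of the first four entries of a row, and $e,f,g,h$ dominate it in that row.

\item \emph{The set $\{e,f,v\}$ is a face for every $v\in V$.}
Each $u\in\{e,f,g,h\}$ dominates $ef$ in two rows, and no element comes after $u$ in both of them:
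\[
\begin{array}{c|c|c|c|c}
u & e & f & g & h\\ \hline
\text{rows} & 3,\ 4 & 1,\ 2 & 2,\ 4 & 1,\ 3\\
\text{elements after } u & hc,\ gd & ha,\ gb & b,\ d & a,\ c
\end{array}
\]
So $u$ dominates $\{e,f,v\}$ in one of these two rows.

\item \emph{The sets $abcd$, $acef$ and $bdef$ are not faces.}
They are not dominated by $e$, $h$ and $g$, respectively.
\end{enumerate}

By the first fact and Lemma~\ref{lem:dim}, the dimension of $\Delta$ is $4$.
Any triple of $abcd$, $acef$ or $bdef$ either lies in a face of the first fact or contains $ef$.
These three sets are thus hollow tetrahedra.
By the second fact, $e$ and $f$ are adjacent to all other vertices.
Proposition~\ref{prop:three} shows that no TD-Delaunay complex of $H_4$ has these properties.
\end{proof}

\section{Link with systems of inequalities}
\label{sec:system}

Let $R$ be a $d$-representation on $V$.
Its \emph{TD-Delaunay system} asks for a point $p(v)\in H_d$ for each $v\in V$, such that $p(u)_i<p(v)_i$ whenever $uv$ is an edge of $\Sigma(R)$ and $u<_i v$.
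(In~\cite{GI} it is written in matrix form, after eliminating the last coordinate.)
Theorem~\ref{thm:system} below is obtained in~\cite{GI} from an exchange lemma and three further lemmas on increasing paths.
We observe that the exchange lemma is enough, and we first recall it with a proof.

\begin{lemma}[\cite{GI}]\label{lem:swap}
Let $x$ and $y$ be non-adjacent vertices of $\Sigma(R)$ that are consecutive in $\le_i$.
If $R'$ is obtained by exchanging them in $\le_i$, then $\Sigma(R')=\Sigma(R)$.
\end{lemma}
\begin{proof}
Some $w$ does not dominate $xy$ in $R$.
As $x$ and $y$ are vertices, they dominate each other, so $w\notin\{x,y\}$.
Hence, in $R$ as well as in $R'$, the element $w$ precedes both $x$ and $y$ in the $i$-th order, and precedes one of them in every other order.
We use only this property, so by symmetry it suffices to prove $\Sigma(R)\subseteq\Sigma(R')$.

Say $x<_i y$, and suppose that some $v$ dominates a set $F$ in $R$ but not in $R'$.
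Then $v=y$, $x\in F$, and $y$ precedes an element of $F$ in every order other than the $i$-th.
It follows that $w$ precedes an element of $F$ in every order of $R$, so $F\notin\Sigma(R)$.
\end{proof}

\begin{theorem}[Gonçalves and Isenmann~\cite{GI}]\label{thm:system}
A complex $\Delta$ with vertex set $V$ is a TD-Delaunay complex of $H_d$ if and only if $\Delta=\Sigma(R)$ for some $d$-representation $R$ on $V$ whose TD-Delaunay system has a solution.
\end{theorem}
\begin{proof}
If $\Delta=\TDD(\PP)$, take $R=R(\PP)$ and apply Lemma~\ref{lem:face}.

Conversely, since the inequalities are strict, a solution can be perturbed into a set $\PP$ of $|V|$ points in general position, which we identify with $V$.
Then $R$ and $R(\PP)$ order the ends of each edge of $\Delta$ in the same way.
Sort each order of $R$ into the corresponding order of $R(\PP)$, by repeatedly exchanging two consecutive elements on which they disagree.
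The ends of an edge of $\Delta$ are never exchanged, so by Lemma~\ref{lem:swap} the complex remains $\Delta$ at every step.
Thus $\Delta=\Sigma(R(\PP))=\TDD(\PP)$.
\end{proof}

\section{Conclusion}

Proposition~\ref{prop:three} is an obstruction that can be read on the complex itself, with no reference to a representation.
It also suggests why the conjecture first fails for $d=4$.
The proof compares $e$ with all the vertices of one hollow tetrahedron by means of two others that share the edge $ef$.
Two sets of size $d$ containing $ef$ have at most $2(d-2)$ further vertices, and these can cover a third set of size $d$ only if $d\ge 4$.
It would be interesting to know whether there is a counter-example for $d=4$ with no hollow tetrahedron at all.

\begin{thebibliography}{99}

\bibitem{BPS}
D.~Bayer, I.~Peeva and B.~Sturmfels.
Monomial resolutions.
\emph{Math. Res. Lett.} 5 (1998), 31--46.

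\bibitem{BGHI}
N.~Bonichon, C.~Gavoille, N.~Hanusse and D.~Ilcinkas.
Connections between theta-graphs, Delaunay triangulations, and orthogonal surfaces.
\emph{Proc. WG 2010}, LNCS 6410, 266--278.

\bibitem{Chew}
L.~P.~Chew.
There are planar graphs almost as good as the complete graph.
\emph{J. Comput. System Sci.} 39 (1989), 205--219.

\bibitem{CD}
L.~P.~Chew and R.~L.~Drysdale.
Voronoi diagrams based on convex distance functions.
\emph{Proc. 1st Symposium on Computational Geometry} (1985), 235--244.

\bibitem{DM}
B.~Dushnik and E.~W.~Miller.
Partially ordered sets.
\emph{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{EFKU}
W.~Evans, S.~Felsner, S.~G.~Kobourov and T.~Ueckerdt.
Graphs admitting $d$-realizers: spanning-tree-decompositions and box-representations.
\emph{Proc. EuroCG 2014}.

\bibitem{GI}
D.~Gonçalves and L.~Isenmann.
Dushnik-Miller dimension of TD-Delaunay complexes.
\emph{European J. Combin.} 88 (2020).
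We refer to the version arXiv:1803.09576.

\bibitem{Mary}
A.~Mary (2010), as cited in~\cite{GI}.

\bibitem{Ossona}
P.~Ossona de Mendez.
Geometric realization of simplicial complexes.
\emph{Proc. Graph Drawing 1999}, LNCS 1731, 323--332.

\bibitem{Scarf}
H.~Scarf.
\emph{The Computation of Economic Equilibria}.
Yale University Press, 1973.

\bibitem{Schnyder}
W.~Schnyder.
Planar graphs and poset dimension.
\emph{Order} 5 (1989), 323--343.

\end{thebibliography}

\end{document}
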